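# Dynamic Upward Embeddings in Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hoog, Parada and Rotenberg maintain an upward embedding of a single-source digraph under edge insertions, deletions, contractions, vertex splits and flips in $O(\log^2 n)$ time per update. We reduce the worst-case update time to $O(\log n)$, allow any number of sources, and prove that this time is optimal. On single-source components we also answer linkability and single-flip queries in $O(\log n)$ time. For single-source digraphs, the same update time holds when the outer face and the large angles may change freely.

## 1. Previous work and new results

A drawing of a digraph is *upward planar* if it has no crossings and every edge rises monotonically. To our knowledge, the best previous dynamic results are the first two rows below. The second is Theorem 2 of the arXiv version of [1].

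| | Digraphs | Updates | Update time | Linkability and flip queries |
|---|---|---|---|---|
| Rextin, Healy [2] | one source, fixed outer face | insert, delete | $O(\log n)$ amortized | – |
| van der Hoog, Parada, Rotenberg [1] | one source per component | also cut, contract, mirror, flip | $O(\log^2 n)$ worst case | $O(\log^2 n)$ |
| This paper | any number of sources | all of the above | $\Theta(\log n)$ worst case | $O(\log n)$ on single-source components |

The structure of [1] builds on that of Holm and Rotenberg [3] for undirected plane graphs, whose $O(\log^2 n)$ bound goes back to Italiano, La Poutré and Rauch [4].

Throughout, $n$ is the number of vertices plus edges, and words have $\Theta(\log n)$ bits. Our structures are deterministic and use $O(n)$ space, and their time bounds are worst-case. Section 2 defines the operations.

**Theorem A (updates).** An upward embedding of an arbitrary digraph can be maintained in $O(\log n)$ time per edge insertion, edge deletion, contraction, vertex cut, vertex join, mirroring, articulation flip or separation flip. Exactly the illegal updates are rejected.

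**Theorem B (queries).** In any component that currently has one source, the same structure counts each of the following sets, and finds one element, in $O(\log n)$ time. It lists all $k$ elements in $O(\log n+k)$ time.

1. The corners shared by a given vertex and a given face.
2. The faces, or the pairs of corners, across which a given edge $u\to v$ can be inserted.
3. If $u\to v$ cannot be inserted, the legal flips after which it can. These may be restricted to slides, twists or separation flips.

**Theorem C (free outer face and angles).** For digraphs with one source per component, the same updates can be applied to a bare rotation system in $O(\log n)$ time. An update is accepted exactly when every resulting component has one source and some upward planar drawing with that rotation system.

**Theorem D (optimality).** Theorems A and C are optimal in the cell-probe model, even with amortization and Las Vegas randomization. This holds already for edge insertions and deletions in connected single-source digraphs.

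**Method.** Theorem A combines the classical angle characterization of upward embeddings [6, 7] with the tree–cotree method of Eppstein et al. [5]. The main new idea concerns queries. Holm and Rotenberg mark the corners of a vertex using $O(\log n)$ range updates on an Euler tour, each costing $O(\log n)$. A single-source upward embedding has a tree–cotree pair in which both trees are rooted by the edge directions alone. This lets us mark a whole vertex or face by changing two numbers.

**Scope.** We do not treat the composite query, combining several flips, that is sketched at the end of [1, §4]. Nor do we solve dynamic upward planarity testing over all rotation systems. We use monadic second-order (MSO) logic to organize finite case distinctions and do not optimize constants.

## 2. The model

Parallel edges are allowed. Isolated vertices are trivial and are ignored. Each component is embedded separately.

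Each edge consists of a tail *dart* and a head dart, exchanged by $\theta$. The rotation $\rho$ maps a dart to the next dart around its vertex. Vertices are the cycles of $\rho$, and faces are the cycles of $\varphi=\rho\theta$. The *corner* $c(d)$ is the gap between $\rho^{-1}(d)$ and $d$. It belongs to the vertex and the face of $d$.

A corner is *in-in*, *out-out* or *mixed*, according to the directions of its two edges. It carries an angle $\alpha(c)\in\{0,1,2\}$, called *small*, *flat* or *large*. An *upward embedding* is a rotation system with angles that is realized by an upward planar drawing of each component. The large angles are the reflex angles of [1].

The *splice* [15] of distinct corners $c(d),c(d')$ exchanges the $\rho$-predecessors of $d$ and $d'$. It therefore also exchanges their $\varphi$-predecessors, and it replaces the two corners by new ones. Euler's formula gives the following cases.

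| The two corners have | Effect |
|---|---|
| the same vertex and the same face | the component splits in two |
| the same vertex, different faces | the vertex splits and the faces merge |
| different vertices, the same face | the vertices merge and the face splits |
| different components | the components merge |
| none of the above | the map ceases to be plane |

An *update* is a sequence of $O(1)$ primitives: add or remove an isolated edge, splice, mirror a component, or change an angle. It is *legal* if every splice keeps the map plane and the final result is an upward embedding. Intermediate states need not be upward. The user may supply the angles of new corners or let the structure find legal values.

This covers the operations of Theorem A. Insertion adds an isolated edge and splices its ends into place, and deletion reverses this. A cut or join is one splice. Contraction deletes the edge and splices the two corners left behind. As in [3], flips are specified by corners.

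- **Articulation flip.** Splice two corners with the same vertex $w$ and the same face $g$, obtaining components $A$ and $B$. Optionally mirror $A$. Splice the new corner of $A$ with a *target* corner of the copy of $w$ in $B$. A *slide* does not mirror. A *twist* mirrors and returns $A$ to its old place.
- **Separation flip.** Take vertices $x\ne y$, faces $f\ne g$, and corners $x_f,x_g,y_f,y_g$ with the indicated vertices and faces. Splice at $x$ and at $y$, obtaining two components. Mirror one, and rejoin the copies of $x$ and of $y$ at their new corners.

We call $w$, or $x$ and $y$, the *poles*. A flip is a tuple of at most four *touched* corners of the old embedding, together with $O(1)$ bits that give the remaining choices, including the new angles.

## 3. Local criteria

For a face $f$, let $\operatorname{turn}(f)=\sum_{c\in f}(1-\alpha(c))$.

**Lemma 1** ([6, 7]; see [8, Theorem 1]). A connected plane digraph with angles is an upward embedding if and only if:

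- **(V)** the flat corners are exactly the mixed ones, and the angles at every vertex sum to $2$;
- **(F)** every face has turn $2$ or $-2$.

The outer face is then the unique face of turn $-2$.

*Proof.* The cited theorem requires (V), turn $2$ on inner faces, and turn $-2$ on the outer face. Under (V), the turns sum to $2|E|-2|V|=2(|F|-2)$. So (F) forces exactly one face to have turn $-2$.

The theorem is often stated for acyclic digraphs, so we check that acyclicity follows. Suppose $C$ is a directed cycle. Let its side without the face of turn $-2$ contain $V'$ vertices, $E'$ edges and $F'=E'-V'+1$ faces in its interior. Each vertex of $C$ has a mixed corner on both sides, hence angle sum $1$ on each. The turns of those faces sum to
$$(2E'+|C|)-(2V'+|C|)=2F'-2.$$
They must also sum to $2F'$, a contradiction. ∎

For the rest of this section the digraph is connected and has one source $s$. An *apex* is a small in-in corner or the large corner of $s$. The next lemma is a local form of the face–sink criterion of [9].

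**Lemma 2.** Given (V), condition (F) holds if and only if every face has exactly one apex. In that case, a vertex with a small in-in corner on a face has no other corner on that face.

*Proof.* In-in and out-out corners alternate along a face, apart from mixed ones, so they are equally numerous. Hence a face with $i$ small in-in corners and $o$ large out-out corners has turn $2(i-o)$. The only large out-out corner is at $s$. Its face is thus the only one that can have turn $-2$, and (F) says that $i=0$ there and $i=1$ elsewhere.

Suppose a vertex $p$ has a small in-in corner and another corner on the same face. A closed curve through that face and these corners meets the graph only in $p$, and it separates two incoming edges of $p$. By acyclicity, following edges backwards from each of them finds a source on each side, a contradiction. ∎

**Lemma 3.** Let $c_u,c_v$ be corners of distinct vertices $u,v$ on one face of an upward embedding. Inserting $u\to v$ between them is legal if and only if $c_u$ is not small in-in and one of the following holds:

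- $c_v$ is in-in;
- $c_v$ is flat, and no apex lies strictly between $c_v$ and $c_u$ on the boundary walk that leaves $c_v$ along its incoming edge.

*Proof.* Each of the two corners splits into two whose angles sum to the old angle. At $u$ this is impossible exactly when $c_u$ is small in-in. Otherwise the split leaves the number of apexes unchanged. If $c_u$ is the large corner of $s$, that apex may be put in either new face.

A small out-out corner $c_v$ cannot be split. If $c_v$ is large out-out, then $v=s$ and the edge closes a directed cycle.

A small in-in corner $c_v$ is the old apex, and it becomes one apex in each new face. A large in-in corner yields one new apex, on the side of our choice. A flat corner yields one new apex on the side of its incoming edge, so the old apex must go to the other side. Now apply Lemma 2. ∎

## 4. Searching a forest with height marks

Consider a forest in which each node has three slots, in the cyclic order *prev*, *cross*, *next*. Each slot holds at most one link. A link joins a next slot to a prev slot, or joins two cross slots.

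Walk around a tree as follows. After arriving through a slot, leave through the following slot. If that slot is empty, continue as though you had arrived through it. A node is *read* when the walk passes from its prev slot to its cross slot. This defines a cyclic order on the nodes, called the *tour*.

Each node $d$ has $O(1)$ label bits and three integer weights $w_1(d),w_2(d),w_3(d)$ of $O(\log n)$ bits. Suppose $w_i$ sums to zero on a tree. Define heights, up to an additive constant, by $h_i(d')=h_i(d)+w_i(d)$, where $d'$ follows $d$ in the tour. Let $P_i$ be the set of nodes that minimize $h_i$.

**Lemma 4.** Fix finitely many MSO formulas over the links, the labels and $P_1,P_2,P_3$, with free variables ranging over nodes. A linear-space structure supports links, cuts, and changes of a label or weight in $O(\log n)$ time. For any tree and any of the formulas, it counts the satisfying tuples and finds one in $O(\log n)$ time. It lists all $k$ of them in $O(\log n+k)$ time.

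Maintaining MSO types on dynamic forests and enumerating answers by circuits are known techniques [12, 13]. The point here is that one weight change can alter $P_i$ at linearly many nodes.

*Proof.* We use two standard results.

- Topology trees [10] maintain a hierarchy of $O(n)$ clusters, of height $O(\log n)$, on a forest of maximum degree three. A cluster is connected and has at most three links leaving it. It is a single node, a copy of one child cluster, or two child clusters joined by a link. An update takes $O(\log n)$ time and rebuilds $O(\log n)$ clusters from their children.
- For fixed quantifier rank there are finitely many MSO types. When two structures are joined by a link between distinguished nodes, their types determine the type of the result [11].

The walk enters a cluster once through each link leaving it. It therefore meets the cluster in at most three intervals, which we call *runs*. A whole tree has one run, started anywhere. Each run of a parent is a concatenation of $O(1)$ runs of its children.

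For each run $R$ and each $i$, store the total weight and the minimum height relative to the start of $R$, taken as $+\infty$ if no node is read. These are computed from the children in constant time. Let $M_i(R)$ be the set of nodes attaining the minimum. It is not stored. Comparing the stored numbers identifies $M_i(R)$ as the union of certain sets $M_i(R')$ of child runs.

A *setting* of a cluster selects, for each $i$, a subset of its runs. It interprets $P_i$ as the union of the selected sets $M_i(R)$. There are $O(1)$ settings. By the previous paragraph, each setting of a parent induces a setting of each child, computable in constant time. At a root, selecting the only run for every $i$ gives the true sets $P_i$.

For every setting, subset $Z$ of the variables, and type $t$, we represent the set of assignments of $Z$ into the cluster that give it type $t$. The endpoints of the links leaving the cluster are distinguished nodes. For a parent, this set is a disjoint union of $O(1)$ products of such sets of its children.

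Represent it by $O(1)$ binary union and product gates, each storing its cardinality. Omit empty sets. Replace a one-term union, or a product with the empty assignment, by a pointer to its operand. A cluster is thus rebuilt in constant time and space.

One solution is found by descending the circuit, which has depth $O(\log n)$. For listing, every union gate has two nonempty disjoint operands, and every product gate divides the variables into two nonempty groups. By induction on the number of variables, listing takes time linear in the output. ∎

We pass $O(1)$ nodes to a formula as parameters by temporarily labelling them.

## 5. Updates: proof of Theorem A

**Mirroring.** Store every component together with its mirror image, with pointers between twin darts. A bit records which of the two is active. Mirroring exchanges their roles. Every other primitive is applied to the active copies and, at the twin corners, to the inactive copies. From now on we treat all copies as ordinary components that are never mirrored.

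**Angle sums.** Store the cyclic corner list of every vertex and face in a balanced tree with subtree sums of $\alpha$ and $1-\alpha$. A splice takes $O(1)$ splits and concatenations. In $O(\log n)$ time we can test whether two corners share a vertex or face, and read off an angle sum or a turn.

**Tree and cotree.** Keep a spanning tree $T$ of each component. The duals of the other edges form a spanning tree $T^*$ of the dual graph. We identify an edge with its dual.

For $Y\in\{T,T^*\}$, define a tree $\widehat Y$ whose nodes are the darts. The darts of each node of $Y$ form a path of prev–next links. They appear in $\rho$-order for $T$ and in $\varphi$-order for $T^*$, broken at any place. The two darts of each edge of $Y$ are joined by a cross link. Both trees have the same tour:
$$\tau(d)=\begin{cases}\rho\theta(d)&\text{if the edge of $d$ is in $T$,}\\ \rho(d)&\text{otherwise.}\end{cases}$$

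Store both by Lemma 4. Label each dart $d$ with its direction and with the kind and angle of $c(d)$. The root cluster identifies the component and holds its activity bit.

Connectivity along specified kinds of links is MSO-definable. Hence so are the nodes of $Y$, the paths $Y[a,b]$, the order along such paths, and the cyclic tour order. We can search for these objects in $O(\log n)$ time without using the sets $P_i$.

**Splices.** Classify a splice by the table in Section 2, and reject in the last case.

- If components split or merge, the edge set of $T$ is unchanged.
- If two faces of one component merge, move any edge of the $T^*$-path between them into $T$.
- If two vertices of one component merge, move any edge of the $T$-path between them into $T^*$.

In the last two cases, the moved edge breaks the only cycle created by the merge. One tree is therefore spanning, and by duality so is the other. Both $\widehat T$ and $\widehat{T^*}$ change by $O(1)$ cuts followed by $O(1)$ links.

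**Legality.** After the primitives, only $O(1)$ corners are new or have a changed angle. Only their vertices and faces can violate (V) or (F), and we check these. If some angles were left open, we try all $O(1)$ assignments. By Lemma 1 this decides legality. On rejection we undo the logged memory writes.

**An invariant for the queries.** Call an edge with head dart $d$ *leading* if $c(d)$ is not small. By (V), every vertex other than a source has exactly one leading incoming edge. By acyclicity, the leading edges form a forest. We maintain:

> Between updates, $T$ contains every leading edge.

A legal update leaves only $O(1)$ leading edges outside $T$. For each, find a non-leading edge on its fundamental cycle and exchange the two.

In total we perform $O(1)$ operations, each of cost $O(\log n)$. ∎

## 6. Marking by two weight changes

In $\widehat Y$, give weight $0$ to the darts of edges of $Y$. Give every other tail dart weight $+1$ and every other head dart weight $-1$. Do this for all three weight functions. An update changes only $O(1)$ of these weights.

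**Lemma 5.** Consider a single-source component. For any vertex, two weight changes in $\widehat{T^*}$ make $P_i$ its set of darts. For any face, two weight changes in $\widehat T$ do the same.

*Proof.* By the invariant, $T$ consists of the leading edges, so it is directed away from the source. A tour step at the tail dart of a tree edge moves to a child vertex. A step at its head dart returns to the parent. Other steps keep the vertex. Thus height in $\widehat{T^*}$ is the depth in $T$ of the dart's vertex.

Now let $e\notin T$ have head dart $d$. Then $c(d)$ is a small in-in corner, and every such corner arises this way. By Lemma 2, mapping $e$ to the face of $c(d)$ is a bijection from the edges of $T^*$ to the inner faces. It maps each edge to one of its ends. When $T^*$ is rooted at the outer face, this must be the child end.

A tour step at $d$ therefore moves to the parent face, and a step at $\theta(d)$ moves to the child face. Steps at tree edges keep the face. Thus height in $\widehat T$ is the depth in $T^*$ of the dart's face.

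In either case, the darts of the root already have minimum height. To mark another vertex or face $z$, find its parent edge from its leading edge or its apex. Change that edge's weights from $(+1,-1)$ to $(-N,+N)$, where $N>n$. This lowers exactly the subtree of $z$, by $N+1$. The minimum is then attained exactly at the darts of $z$. ∎

We identify $d$ with $c(d)$. Call a vertex or face *visible* if a formula can define its set of corners. Their cyclic order is then definable too, since it is the restriction of the tour order. Lemmas 4 and 5 give two kinds of $O(\log n)$-time search.

- A **primal search** uses $\widehat T$. All vertices and three chosen faces are visible.
- A **dual search** uses $\widehat{T^*}$. All faces and three chosen vertices are visible.

For example, one dual search finds the first or last face incident with a given vertex on a given $T^*$-path. The weights are restored after each search.

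## 7. Queries: proof of Theorem B

Part 1 is one dual search. Part 2 is one dual search with $u,v$ visible, because Lemma 3 refers only to corner labels and cyclic order on a face. To list faces without repetition, represent each by its apex.

For part 3, assume that $u\to v$ cannot be inserted. Call a flip *useful* if it is legal and makes the insertion possible. We cover all useful flips by $O(1)$ searches.

### 7.1 Recognizing useful flips

The touched corners of a flip cut the boundaries of their faces into at most four *arcs*. The new faces are concatenations of these arcs, some reversed, with new corners between them. There are finitely many patterns. Every other face is unchanged up to reflection, so it still does not admit the insertion.

By Lemmas 1–3, a flip is useful exactly when:

- the new corners are flat precisely when mixed, and the angle sum at each pole is preserved;
- each new face has exactly one apex;
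- some new face has corners $c_u,c_v$ satisfying Lemma 3.

Suppose $u$, $v$, the poles and the touched faces are visible. Then these conditions involve only labels and definable cyclic orders, so they form a fixed MSO formula. It remains to decide which faces or vertices to make visible.

**Lemma 6.** Let a useful flip permit the insertion at $c_u,c_v$, with $c_v$ interior to an arc $R$. Then $c_u$ is not interior to $R$. If $c_u$ is the new corner at an end of $R$, then it or the old corner at that end is an apex.

*Proof.* Otherwise we show that the insertion was legal before the flip, at $c_u$ or at the corresponding old corner. This is immediate from Lemma 3 if $c_v$ is in-in, or if $c_u$ is an apex interior to $R$.

In the remaining case neither corner is an apex. Both before and after the flip, exactly one of the two boundary walks between them contains an apex. One of these walks lies in $R$ and is unchanged. So the condition of Lemma 3 is unchanged. ∎

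### 7.2 Articulation flips

If the pole $w$ is known, one dual search with $u,v,w$ visible finds all useful flips at $w$. This handles $w\in\{u,v\}$.

Suppose $w\notin\{u,v\}$. Let $g$ be the face of the first splice. Let $f$ be the face of the target corner, with $f=g$ if $A$ returns to its old place. By Lemma 6, $c_u$ and $c_v$ are interior to different arcs. Hence we can write $\{u,v\}=\{a,b\}$ so that:

- $a$ lies on $g$ and $b$ lies on $f$;
- a closed curve through $g$, meeting the graph only in $w$, separates $a$ from $b$.

Take the $T^*$-path from any face at $a$ to any face at $b$. It contains $g$, and after $g$ it stays on $b$'s side of the curve. So $g$ is its last face incident with $a$. Trying both choices of $a$ gives two candidates for $g$.

If $f=g$, a primal search with $g$ visible finds the flip.

If $f\ne g$, we claim that $w$ is the last internal vertex of $T[a,b]$ with corners of $g$ on both sides of the path. The vertex $w$ has this property. A later such vertex $w'$ would give a closed curve through $g$ and $w'$ separating $w$ from $b$. That is impossible, since both lie on $f$. So one primal search determines $w$, and the pole is known.

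### 7.3 Separation flips

A separation flip determines a closed curve $K$ through $x,f,y,g$. Each edge, and each face other than $f,g$, lies on one side of $K$. The next lemma adapts the face-location idea of [3].

**Lemma 7.** Let $a,b\notin\{x,y\}$ be vertices on opposite sides of $K$, with $b$ on $f$. Each of the following takes $O(1)$ searches.

1. If $a$ lies on $g$, then from $a,b$ we can compute four faces that include $f$ or $g$.
2. From $a,b,g$ we can compute eight faces that include $f$.

*Proof.* Let $z_1,z_2$ be the faces beside the last edge of $T[a,b]$. We first show:

> (∗) For every edge $e$ of $T^*[f,g]$, some $z_i$ lies in the component of $T^*-e$ that contains $f$.

The two components are the faces on the two sides of the fundamental cycle $C_e$. This cycle contains $x$ and $y$, because each is incident with both $f$ and $g$. If $b\notin C_e$, all faces at $b$ are on the side of $f$. If $b\in C_e$, note that $T[a,b]$ contains a pole. The tree path from that pole to $b$ lies on $C_e$, so $z_1,z_2$ are on opposite sides. This proves (∗).

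*Part 1.* All edges of $T^*[f,g]$ lie on one side of $K$. We try both orders of $a,b$, so assume by symmetry that it is $a$'s side. Choose $z_i$ by (∗) for the edge of this path at $f$.

Follow the $T^*$-path from any face at $a$ to $z_i$. Until it reaches $f$ or $g$, it stays on $a$'s side and meets no face at $b$. If it reaches $g$ first, it continues along $T^*[g,f]$, again on $a$'s side. So its first face incident with $b$ is $f$ or $g$.

*Part 2.* Let $e$ be the edge of $T^*[f,g]$ at $g$, and choose $z_i$ by (∗). Then $e$ is the first edge of $T^*[g,z_i]$. Since $C_e$ separates $f$ from $g$, it has one $x$–$y$ path on each side of $K$.

Let $a'$ be the vertex of $C_e$ nearest to $a$ in $T$. Both poles lie on $C_e$, so $a'$ is a pole or lies on $a$'s side. Hence one of the two edges of $C_e$ at $a'$ lies on $a$'s side. Let $h$ be the face beside that edge on $f$'s side of $C_e$.

The path $T^*[h,z_i]$ avoids $g$, so it stays on $a$'s side until it meets $f$. Its first face incident with $b$ is therefore $f$. There are two choices each for $i$, the edge and $h$. ∎

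Call a face *special* if it contains a non-small corner of $u$ or $v$. By (V), there are at most four such corners. While computing candidates, we temporarily subdivide the at most eight edges that bound them. This is a legal update that preserves the faces, and no subdivision vertex is a pole.

We compute the following $O(1)$ candidate faces, skipping any that do not exist.

- **(C1)** The outer face, the special faces, and the faces given by Lemma 7(1) for $u,v$.
- **(C2)** The faces given by Lemma 7(2), for each known face in (C1), each $b\in\{u,v\}$, and each $a\ne b$ among $u,v$ and the subdivision vertices.
- **(C3)** For each special face, the first internal face on its $T^*$-path to the outer face that has corners of $u$ on both sides of the path.

**Lemma 8.** For every useful separation flip, either the poles are $u$ and $v$, or both touched faces are candidates.

*Proof.* Let the insertion use corners $c_u,c_v$ of the new face formed by arcs $Q\subset f$ and $R\subset g$. These arcs lie on opposite sides of $K$.

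**Case 1: neither $u$ nor $v$ is a pole.** By Lemma 6, the two corners are interior to different arcs. Lemma 7 puts one face in (C1) and the other in (C2).

**Case 2: only $v$ is a pole.** Name the faces so that $c_u$ is interior to $Q$. Let $v_f,v_g$ be the touched corners at $v$. By Lemma 6, $c_v$ is not interior to $Q$.

If $c_v$ is interior to $R$, then $v$ has two corners on $g$, so $c_v$ is not small by Lemmas 2 and 3. In this situation, and also whenever $v_g$ is not small, $g$ is special and $R$ contains a subdivision vertex. Lemma 7(2), with that vertex as $a$ and with $b=u$, puts $f$ in (C2).

It remains that $c_v$ is the new corner between $Q$ and $R$, and that $v_g$ is small. Then $\alpha(v_f)\ge\alpha(c_v)$. We derive a contradiction by showing that the insertion at $c_u,v_f$ was already legal. Let $q$ be the edge at the $v$-end of $Q$.

- Suppose $q$ enters $v$. If $v_f$ is in-in, we are done. Otherwise $v_f$ is flat, and $v$ is not a sink. Then $c_v$ is either the apex of the new face or flat with incoming edge $q$. In both cases $Q$ has no apex strictly between its $v$-end and $c_u$, so Lemma 3 applies.
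- Suppose $q$ leaves $v$. Then $c_v$ is flat. So is $v_f$, since it is not small and $v$ is not the source. By Lemma 3, the apex of the new face is $c_u$ or lies on $Q$ between $c_u$ and its $v$-end. It was therefore the apex of $f$. The walk from $v_f$ along its incoming edge reaches $c_u$ from the other direction, so Lemma 3 applies.

**Case 3: only $u$ is a pole.** Let $y$ be the other pole, and name the faces so that $c_v$ is interior to $R$. Let $u_f,u_g$ be the touched corners at $u$.

Suppose $u_f$, or a corner of $u$ interior to $Q$, is not small. Then $f$ is special and $Q$ contains a subdivision vertex. Lemma 7(2), with $b=v$ and the roles of the faces exchanged, puts $g$ in (C2). So assume that all these corners are small.

Let $c'$ be the new corner at $u$ between $Q$ and $R$. Then $\alpha(u_g)\ge\alpha(c')$. We claim that the insertion at $c',c_v$ is illegal. Suppose it is legal.

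- The corner $u_g$ is not small in-in, since otherwise $c'$ would be too.
- The corner $u_g$ is not the large corner of the source, since otherwise the insertion at $u_g,c_v$ would have been legal.

So $u_g$ is not an apex. By the angle inequality and Lemma 3, neither is $c'$. This contradicts Lemma 6 and proves the claim.

By the claim and Lemma 6, $c_u$ is interior to $Q$. Thus $u$ has two corners on $f$, and by Lemma 2 both are out-out. In particular, $c'$ is not in-in. The insertion is legal at $c_u$ but not at $c'$. By Lemma 3, $c_v$ is therefore flat, and the walk from $c_v$ meets $c_u$, then the apex, then $c'$.

So $g$ is special, and the apex of $f$ lies on $Q$ between $c_u$ and $u_f$. If $f$ is the outer face, it is in (C1). Otherwise, consider the closed curve through $f$ and the corners $c_u,u_f$. It separates the apex of $f$ from $y$, and hence from $g$.

By the proof of Lemma 5, the parent edge of $f$ in $T^*$ bounds its apex. The path $T^*[g,f]$ stays on the other side of the curve. Therefore the path from $g$ to the root passes through $f$, with $c_u$ and $u_f$ on opposite sides.

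An earlier internal face with corners of $u$ on both sides would give a closed curve that meets the graph only in $u$ and separates $g$ from $f$. This is impossible, since $y\ne u$ lies on both. So $f$ is in (C3). ∎

Now undo the subdivisions. One dual search finds the useful separation flips with poles $\{u,v\}$. One primal search for each pair of candidates finds those with other poles.

Together with Section 7.2, this covers all useful flips by $O(1)$ searches. To make the answer sets disjoint, remove repeated candidates and exclude from the primal searches the poles already handled by dual searches. Restricting the kind of flip only changes the formula. This proves Theorem B. ∎

## 8. Free outer face and angles: proof of Theorem C

In this setting the true angles cannot be maintained explicitly. Take edges $s\to a$ and $s\to b$, and sinks $t_1,\dots,t_k$, each with incoming edges from $a$ and $b$. Fix a plane rotation system. Inserting $a\to b$ in either face at $s$ forces the other face at $s$ to be outer. By Lemma 2, the two choices put the large angle of every $t_i$ in different faces.

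Instead, we run the structure of Section 5 with provisional angles that satisfy only (V).

After the primitives, treat each of the $O(1)$ vertices with a new corner as follows. Make its $O(1)$ large corners small. Make each new corner flat if it is mixed, and small otherwise. If the vertex has no mixed corner, make any one corner large. If (V) still fails, the vertex has more than two mixed corners, and we reject.

Next restore the invariant on leading edges. A cycle of leading edges is a directed cycle, so we reject if we find one. We also reject if an affected component does not have exactly one source. Sources are counted by their large out-out corners.

Now $T$ is directed away from the source $s$. The vertex half of Lemma 5 needs nothing more, so dual searches are available.

**Claim.** An upward drawing with this rotation system exists if and only if $s$ has a corner $c$ with the following property. When $T^*$ is rooted at the face of $c$, then for every non-tree edge $e$ whose head is not a sink, the corner of its head dart lies in the child face of $e$.

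*Necessity.* Let $c$ be the large corner of $s$ in the drawing, so that its face is the outer face. Let $t$ be the head of such an edge $e$. The fundamental cycle of $e$ consists of two directed paths ending at $t$. Their last edges are $e$ and the leading edge of $t$.

Since $t$ is the highest point of the cycle, its outgoing edges lie outside the cycle. The corners from the leading edge to $e$, in rotation order, therefore lie inside. The inside is the child side of $e$.

*Sufficiency.* Make $c$ the large corner of $s$. Consider a sink with $r$ non-tree edges. These are consecutive in its rotation. They form a path in $T^*$ whose $r+1$ faces contain the $r+1$ corners of the sink, one each. Make the corner in the face nearest the root large, and the others small.

Now every non-tree edge is matched with one small in-in corner, which lies in its child face. All small in-in corners are matched. So each non-root face has exactly one apex, and the root face has only $c$. Lemmas 1 and 2 prove the claim.

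Finally, the property in the claim is definable in a dual search with $s$ visible. The only point to check is whether the head of a non-tree edge is a sink. From its head dart, the tour rotates around that vertex through non-leading incoming edges until it reaches a non-small corner. The head is a sink exactly when that corner is large.

One search per affected component therefore decides whether to accept. ∎

## 9. Optimality: proof of Theorem D

Pătraşcu and Demaine [14] prove that dynamic connectivity needs $\Omega(\log n)$ cell probes per operation. Their bound allows amortization and Las Vegas randomization, and holds even when the graph is always a disjoint union of paths.

Represent each path by its two orientations, using two copies of each vertex. Make the first vertex of each directed path a child of a source $s$, and give $s$ one permanent extra leaf. The result is a tree directed away from $s$.

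Linking or cutting an undirected path changes the parents of two tree vertices. Two distinct original vertices are connected exactly when a copy of one is an ancestor of a copy of the other.

An upward embedding of this tree has one face, whose apex is at $s$. Let $z\ne s$ and $p\ne z$. Fix any corner of $p$, and try to insert $p\to z$ at each of the at most two corners of $z$ beside its incoming edge.

If $z$ is an ancestor of $p$, every attempt closes a directed cycle and is rejected. Otherwise Lemma 3 shows that some attempt succeeds. Indeed, if $z$ is a leaf, its corner is in-in. If not, the walks from its two flat corners to the apex together cover all corners outside its subtree.

An ancestor test thus takes at most two attempted insertions and one deletion. To change a parent, insert the new parent edge and delete the old one. The digraph remains connected and single-source throughout.

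So $O(1)$ updates simulate each connectivity operation, in the setting of either Theorem A or Theorem C. ∎
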